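\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\,\mathrm d}

\title[The exact modulus of continuity of L\'evy local times]{The exact modulus of continuity of symmetric L\'evy local times and related Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact spatial modulus of continuity of the local times of every symmetric real L\'evy process whose local times are jointly continuous. No regularity of the characteristic exponent is assumed. The modulus is the value of an explicit variational problem with entropy constraints, and it is also the exact modulus of the associated Gaussian process. When the increment variance is asymptotically monotone, we give a necessary and sufficient condition for the classical formula of L\'evy, McKean and Ray to hold. That formula fails for the exponents $|\lambda|(\log|\lambda|)^\beta$, $\beta>2$, and we compute the correct constant for them.
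\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
L\'evy \cite{Levy} proved that the largest increment of Brownian motion over subintervals of $[0,1]$ of length at most $h$ is asymptotic to $\sqrt{2h\log(1/h)}$. McKean \cite{McKean} and Ray \cite{Ray} found the counterpart for Brownian local time in the space variable, where the constant is a multiple of the square root of the maximal local time.

For general L\'evy processes, the first question is whether the local times are continuous at all. After the work of Getoor and Kesten \cite{GK}, this was settled by Barlow and Hawkes \cite{BH} and Barlow \cite{Barlow}. Their criterion involves only a function $\rho$, which in the symmetric case is the increment variance of the Gaussian process whose covariance is the $1$-potential density. It coincides with the Dudley--Fernique criterion for that Gaussian process, and it requires no regularity of $\rho$.

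The theory of the modulus has remained less complete. Barlow \cite{Barlow} obtained entropy bounds, and the exact modulus when $\rho$ is regularly varying with positive index. Marcus and Rosen \cite{MR92a,MR92b} used Dynkin's isomorphism to transfer continuity and moduli from Gaussian processes to the local times of symmetric Markov processes; see \cite[Chapters 7 and 9]{MRbook}, and \cite{FMR} for a recent extension. The Gaussian moduli with identified constants that are used there need assumptions such as concavity or regular variation, and have L\'evy's form
\begin{equation}\label{eq:classical}
\sqrt{2\rho(h)\log(1/h)}.
\end{equation}
For Gaussian moduli see also \cite{Marcus,Kono} and, more recently, \cite{HC,LZ}. By Gaussian concentration, the mean of the largest increment is an exact modulus in great generality. The difficulty is to compute this mean, since chaining determines it only up to a constant factor.

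Here we compute it for every symmetric L\'evy process that satisfies the Barlow--Hawkes criterion. The answer has the form of the ground state energy of the generalized random energy model \cite{DG,BK}. The same type of optimization gives the speed of branching systems with time-dependent variance \cite{FZ,Mallein}. Those models have a tree structure by definition, whereas here a substitute for the tree has to be extracted from the L\'evy process.

\subsection{Motivations from processes close to the Cauchy process}
Suppose that the characteristic exponent satisfies
\begin{equation}\label{eq:nearCauchy}
\psi(\lambda)\sim|\lambda|(\log|\lambda|)^\beta,\qquad|\lambda|\to\infty,
\end{equation}
as it does for the L\'evy measure $\pi^{-1}y^{-2}(\log(1/|y|))^\beta\mathbf 1_{\{|y|<1\}}\td y$. Local times exist when $\beta>1$ and are jointly continuous when $\beta>2$, so this family is the standard test case for the theory. In it, $\rho(h)$ is of order $(\log(1/h))^{1-\beta}$. Scales as small as $h^2$ therefore carry a fixed proportion of the variance of an increment of length $h$, and they contribute to the largest increment at leading order. To our knowledge, only the order of magnitude of the modulus was known for these processes.

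\subsection{Main results}
\subsubsection{Local times of symmetric L\'evy processes}
Let $X$ be a symmetric real L\'evy process with $\E e^{i\lambda X_t}=e^{-t\psi(\lambda)}$ and $\int_\R(1+\psi(\lambda))^{-1}\td\lambda<\infty$. Its $\alpha$-potential density and the function $\rho$ are
\begin{equation}\label{eq:u}
u_\alpha(x):=\frac1{2\pi}\int_\R\frac{\cos\lambda x}{\alpha+\psi(\lambda)}\td\lambda,
\qquad \rho(x):=2\bigl(u_1(0)-u_1(x)\bigr).
\end{equation}
Let $L_t=(L_t^x)_{x\in\R}$ be the occupation density of $X$ up to time $t$, and let $G$ be the centered Gaussian process with covariance $u_1(x-y)$. We write $|B|$ for the Lebesgue measure of a set $B$. For $h\in(0,1]$ and $a>0$, set
\begin{equation}\label{eq:H}
A(h):=\max_{|z|\le h}\rho(z),\quad
m_h(a):=\frac{|\{z\in[-h,h]:\rho(z)\le a\}|}{2h},\quad
H_h(a):=\log\frac1{m_1(a)m_h(a)}.
\end{equation}
By \cite{BH,Barlow,MR92a}, $L$ has a jointly continuous version if and only if $G$ has a continuous version, if and only if
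\begin{equation}\label{eq:BH}
\int_0^1\sqrt{H_1(a)/a}\td a<\infty.
\end{equation}
We assume \eqref{eq:BH} throughout and work with these versions.

Given $A>0$ and a nonincreasing function $H\ge0$ on $(0,A)$, call a measurable function $\theta\ge0$ on $(0,\infty)$ \emph{admissible} for $(A,H)$ if it vanishes on $[A,\infty)$ and
\[
\frac12\int_a^A\theta(b)^2\td b\le H(a)\qquad\text{for all }a\in(0,A).
\]
Define
\begin{equation}\label{eq:Omega}
\Psi(A,H):=\sup_{\theta\text{ admissible}}\int_0^A\theta(a)\td a,
\qquad \Omega(h):=\Psi\bigl(A(h),H_h\bigr).
\end{equation}
Finally, let $\omega_I(f,h):=\sup\{|f(x)-f(y)|:x,y\in I,\ |x-y|\le h\}$. All intervals are assumed to have positive length.

\begin{theorem}\label{thm:LT}
Let $X$ be any symmetric real L\'evy process with jointly continuous local times. Then $0<\Omega(h)<\infty$ for small $h$ and, almost surely, for all $t\ge0$ and all intervals $I\subset\R$,
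\[
\lim_{h\downarrow0}\frac{\omega_I(L_t,h)}{\Omega(h)}=\Bigl(2\sup_{x\in I}L_t^x\Bigr)^{1/2}.
\]
\end{theorem}

\subsubsection{The associated Gaussian process}
Most of the work lies in the following statement.

\begin{theorem}\label{thm:G}
For every compact interval $I$,
\[
\lim_{h\downarrow0}\frac{\E\,\omega_I(G,h)}{\Omega(h)}=1,
\qquad\text{and}\qquad
\lim_{h\downarrow0}\frac{\omega_I(G,h)}{\Omega(h)}=1\quad\text{almost surely.}
\]
\end{theorem}

\subsubsection{Closed forms}
For $\gamma\ge1$, let $k_\gamma$ be the unique root in $(1,\infty)$ of
\begin{equation}\label{eq:k}
k^{\gamma+1}-(\gamma+1)k+\gamma/2=0,
\end{equation}
and for $\gamma>1$ set
\begin{equation}\label{eq:Cgamma}
C_\gamma:=\frac2{\sqrt\gamma}\,k_\gamma^{(1-\gamma)/2}\Bigl(k_\gamma^\gamma+\frac{\gamma+1}{\gamma-1}\Bigr).
\end{equation}

\begin{theorem}\label{thm:explicit}
Suppose that $\rho(x)\sim R(\log(1/|x|))$ as $x\to0$, where $R$ is continuous and strictly decreasing. Write $T:=\log(1/h)$.
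\begin{enumerate}
\item We have $\Omega(h)\sim\sqrt{2TR(T)}$, which is the classical formula \eqref{eq:classical}, if and only if $\rho(h^c)/\rho(h)\to0$ for every $c>1$.
\item If $R$ is regularly varying at infinity with index $-\gamma<-1$, then $\Omega(h)\sim C_\gamma\sqrt{TR(T)}$.
\item If $R$ is regularly varying at infinity with index $-1$, then $\Omega(h)\sim2\int_T^\infty\sqrt{R(s)/s}\td s$.
\end{enumerate}
In particular, under \eqref{eq:nearCauchy} with $\beta>2$, almost surely for all $t\ge0$,
\begin{equation}\label{eq:example}
\lim_{h\downarrow0}\Bigl(\log\frac1h\Bigr)^{\beta/2-1}\sup_{|x-y|\le h}|L_t^x-L_t^y|
=\frac{2C_{\beta-1}}{\sqrt{\pi(\beta-1)}}\Bigl(\sup_xL_t^x\Bigr)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
As $\gamma\to\infty$, $C_\gamma$ tends to L\'evy's constant $\sqrt2$, while $C_\gamma\sim4/(\gamma-1)$ as $\gamma\downarrow1$. For $\gamma=2$ one finds $k_2=2\cos(2\pi/9)$ and $C_2\approx6.11$.
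\end{remark}

The constant $C_\gamma$ depends neither on the Markov structure nor on stationarity.

\begin{theorem}\label{thm:log}
Let $R$ be regularly varying at infinity with index $-\gamma<-1$. Let $Y$ be a continuous centered Gaussian process on $[0,1]$ such that $\E(Y(x)-Y(y))^2\sim R(\log(1/|x-y|))$, uniformly as $|x-y|\to0$. Then, with $T=\log(1/h)$,
\[
\lim_{h\downarrow0}\frac{\omega_{[0,1]}(Y,h)}{\sqrt{TR(T)}}=C_\gamma\qquad\text{almost surely.}
\]
\end{theorem}

\subsection{Main ideas for the proofs}
\subsubsection{Scale decomposition by the resolvent}
The kernels $u_\alpha-u_\beta$, $\alpha<\beta$, are positive definite and pointwise nonnegative. They split $G$ into independent, nonnegatively correlated layers. We label a scale by the variance $a=2u_\alpha(0)$ that remains available to an increment below that scale. At this resolution there are about $1/m_1(a)$ distinguishable positions $x$ and $1/m_h(a)$ distinguishable displacements $z\in[-h,h]$. Gaining $\theta(b)\td b$ from each layer $b\in(a,A)$ has probability about $\exp(-\frac12\int_a^A\theta^2)$. Asking that some pair $(x,z)$ achieves this, for every $a$, leads to \eqref{eq:Omega}.

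We use blocks on which $a$ decreases geometrically. Their number cannot be kept bounded, as case (3) of Theorem~\ref{thm:explicit} shows, but the losses incurred in the blocks are summable because the variances decay. Xie \cite[Section 2.2]{Xie} uses geometric blocks with summable losses in this way for branching Brownian motion with a decaying variance profile.

\subsubsection{Kernel estimates in place of a tree}
The sets $\{\rho\le a\}$ need not resemble intervals. Two estimates take the place of the usual regularity assumptions. Lemma~\ref{lem:ball} shows that the coarse layers are almost constant on a set whose measure is comparable to the integral of the correlation of the remaining layers. Thus one entropy governs both covering and decorrelation. Lemma~\ref{lem:first} shows that a fixed proportion of the displacements have variance close to $A(h)$, and locates the scales that carry this variance.

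\subsubsection{Duality, second moment and isomorphism}
For the upper bound, the Lagrange multipliers of \eqref{eq:Omega} express an increment as a positive combination of fields, and a union bound is applied to each field. For the lower bound we use a multiscale truncated second moment, in the spirit of \cite{Kistler}, followed by concentration. The two endpoints of an increment are truncated separately, since two increments may be correlated at one end only. We then pass to local times by the method of Marcus and Rosen, using Eisenbaum's isomorphism \cite{Eisenbaum}.

\subsection{Discussion on the hypotheses}
Condition \eqref{eq:BH} is necessary for any modulus to exist, so Theorem~\ref{thm:LT} covers the whole symmetric class. Symmetry is used in the isomorphism theorem, and also in the positive definiteness of $u_\alpha-u_\beta$. We make no claim for nonsymmetric processes, for which \cite{Barlow} gives the exact modulus under regular variation.

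\subsection{Outline of the paper}
Theorem~\ref{thm:G} is proved in Section~\ref{sec:G}, and Theorem~\ref{thm:LT} is deduced from it in Section~\ref{sec:LT}. Section~\ref{sec:explicit} treats the closed forms. Appendix~\ref{app} contains the estimates on the potential kernels.

\section{Proof for Theorem \ref{thm:G}}\label{sec:G}
Fix a compact interval $I$ and write $A=A(h)$, so that $A>0$ and $A\to0$ as $h\to0$. Constants may depend on $\psi$, on $I$ and on the parameters in their subscripts, but never on $h$ or on the number of blocks. We write $\|\cdot\|$ for the norm of $L^2(\P)$.

We use two standard inequalities for a continuous centered Gaussian process $Y$ on a compact set \cite[Sections 1.3 and 2.1]{AT}. If all variances are at most $\sigma^2$, then
\begin{equation}\label{eq:Borell}
\P\bigl(|\max Y-\E\max Y|\ge r\bigr)\le2e^{-r^2/(2\sigma^2)}.
\end{equation}
If, for each $r\le\delta$, the index set is covered by at most $N(r)$ balls of radius $r$ for $\|Y(\xi)-Y(\xi')\|$, where $N(r)\ge2$, then
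\begin{equation}\label{eq:Dudley}
\E\sup_{\|Y(\xi)-Y(\xi')\|\le\delta}|Y(\xi)-Y(\xi')|\le C\int_0^\delta\sqrt{\log N(r)}\td r.
\end{equation}

\subsection{Resolvent scales and their entropy}\label{subsec:scales}
For $\alpha\ge1$, set
\[
\kappa(\alpha):=u_\alpha(0),\qquad p_\alpha:=u_\alpha/\kappa(\alpha),\qquad
\rho_\alpha:=2\kappa(\alpha)(1-p_\alpha),\qquad \ell_\alpha:=\rho-\rho_\alpha.
\]
By \eqref{eq:u},
\begin{equation}\label{eq:ell}
\ell_\alpha(z)=\frac1{2\pi}\int_\R|1-e^{i\lambda z}|^2\frac{\alpha-1}{(1+\psi(\lambda))(\alpha+\psi(\lambda))}\td\lambda.
\end{equation}
Hence $\ell_\alpha$ is nondecreasing in $\alpha$, and $\sqrt{\ell_\alpha}$ is even and subadditive. For $1\le\alpha\le\beta$, the kernel $u_\alpha-u_\beta$ is the covariance of a stationary Gaussian process. Its increments are dominated in $L^2$ by those of $G$, so it has a continuous version, which we always use.

Let $F_h(z):=h^{-1}(1-|z|/h)_+$, and define
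\[
V(\alpha):=\int_\R p_\alpha=\frac1{\alpha\kappa(\alpha)},\qquad
V_h(\alpha):=\int_\R F_h\,p_\alpha,\qquad
S_h(\alpha):=\log\frac1{V(\alpha)V_h(\alpha)}.
\]
By Lemma~\ref{lem:basic}, $\kappa$ decreases continuously and strictly to zero, and
\begin{equation}\label{eq:Slip}
S_h(\alpha)\le S_h(\beta)\le S_h(\alpha)+2\log(\beta/\alpha),\qquad1\le\alpha\le\beta.
\end{equation}
We can therefore define a nonincreasing function $\widetilde S_h$ on $(0,2\kappa(1)]$ by $\widetilde S_h(2\kappa(\alpha)):=S_h(\alpha)$. Lemma~\ref{lem:basic}(1) gives $\alpha\kappa(\alpha)^2\ge\kappa(1)^2/4$, and $V_h\le1$, so
\begin{equation}\label{eq:Slarge}
\widetilde S_h(a)\ge\log\frac{\kappa(1)^2}{2a}.
\end{equation}
For small $h$, put $\widetilde\Omega(h):=\Psi(A,\widetilde S_h)$. The function equal to $(2\widetilde S_h(A)/A)^{1/2}$ on $(0,A)$ is admissible, so
\begin{equation}\label{eq:Omegalarge}
\widetilde\Omega(h)^2\ge2A\widetilde S_h(A)\ge A\log(1/A)
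\end{equation}
for small $h$.

The functional $\Psi$ has the following stability property. For $c\ge1$,
\begin{equation}\label{eq:scaling}
A'\le cA\ \text{ and }\ H'\le cH(\cdot/c)\text{ on }(0,A')
\quad\Longrightarrow\quad\Psi(A',H')\le c\,\Psi(A,H).
\end{equation}
Indeed, if $\theta$ is admissible for $(A',H')$, then $\theta(c\,\cdot)$ is admissible for $(A,H)$.

\begin{lemma}\label{lem:equiv}
For every $c>1$ and all small $h$, we have $c^{-1}\widetilde\Omega(h)\le\Omega(h)\le c\,\widetilde\Omega(h)$.
\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$ and $a=2\kappa(\alpha)$. Then $a(1-p_\alpha)\le\rho\le\ell_\alpha+a$. Lemmas~\ref{lem:ball} and \ref{lem:basic}(4) give, for all $h\le1$,
\[
m_h((1+\eps)a)\ge\frac{\eps}{16}V_h(\alpha),\qquad m_h((1-\eps)a)\le\frac3{2\eps}V_h(\alpha).
\]
Also $V/C\le V_1\le V$, because $V_1/V$ is nondecreasing and $F_1\le1$. Thus
\[
H_h((1+\eps)a)-C_\eps\le\widetilde S_h(a)\le H_h((1-\eps)a)+C_\eps.
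\]
By \eqref{eq:Slarge}, $C_\eps\le\eps\widetilde S_h(a)$ for all $a\le A$ once $h$ is small. Now apply \eqref{eq:scaling} in both directions, with the constants $1+\eps$ and $(1-\eps)^{-1}$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
For every $c>1$ and all small $h$, we have $\E\,\omega_I(G,h)\le c\,\widetilde\Omega(h)$.
\end{proposition}

\begin{proof}
Fix $q,\eta\in(0,1)$. Set $a_j:=q^jA$ and $\Delta_j:=a_{j-1}-a_j$. Let $\alpha_0:=1$, and for $j\ge1$ define $\alpha_j$ by $2\kappa(\alpha_j)=a_j$ and write $S_j:=S_h(\alpha_j)$. In this proof $S_1$ always means $S_h(\alpha_1)$; it tends to infinity as $h\to0$. We realize $G$ as $\sum_{j\ge1}G_j$, where the $G_j$ are independent with covariances $u_{\alpha_{j-1}}-u_{\alpha_j}$ and the series converges in $L^2$ at each point. For $\xi=(x,z)\in\Xi:=I\times[-h,h]$, put
\[
D_j(\xi):=G_j(x+z)-G_j(x),\qquad v_j(z):=\|D_j(\xi)\|^2.
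\]
Then $\sum_jv_j(z)=\rho(z)\le A$. Since the covariances are nonnegative, $v_j(z)\le\Delta_j$ for $j\ge2$.

\medskip\noindent\textbf{Step 1: A finite variational problem.}
For $J\ge1$, let
\[
P_J:=\max\Bigl\{\sum_{j\le J}\theta_j\Delta_j:\ \theta\in\R^J,\ \ \frac12\sum_{j\le k}\theta_j^2\Delta_j\le S_k\text{ for all }k\le J\Bigr\}.
\]
Given a feasible vector, the function equal to $|\theta_j|$ on $[a_j,a_{j-1})$, $j\le J$, and to zero elsewhere is admissible for $(A,\widetilde S_h(q\,\cdot))$. By \eqref{eq:scaling},
\begin{equation}\label{eq:PJ}
P_J\le q^{-1}\widetilde\Omega(h).
\end{equation}
With $S_0:=0$, the choice $\frac12\theta_j^2\Delta_j=S_j-S_{j-1}$ is feasible. Hence
\begin{equation}\label{eq:entropysum}
\sum_{k\le J}\sqrt{a_kS_k}\le\sum_{j\le k\le J}\sqrt{a_k(S_j-S_{j-1})}
\le C_q\sum_{j\le J}\sqrt{\Delta_j(S_j-S_{j-1})}\le C_qP_J.
\end{equation}

From now on $\theta$ is a maximizer. The problem is convex and $0$ is strictly feasible. By the Karush--Kuhn--Tucker theorem there are $\mu_k\ge0$, vanishing unless the $k$th constraint is an equality, such that $\theta_j\sum_{k=j}^J\mu_k=1$ for all $j\le J$. It follows that
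\begin{equation}\label{eq:KKT}
0<\theta_1\le\dots\le\theta_J,\qquad\mu_k\theta_k\le1,\qquad
\sum_k\mu_kS_k=\frac12\sum_j\theta_j^2\Delta_j\sum_{k\ge j}\mu_k=\frac{P_J}2.
\end{equation}
Set $Z_k:=\sum_{j\le k}\theta_jD_j$. Then $\sum_{j\le J}D_j=\sum_{k\le J}\mu_kZ_k$, and
\begin{equation}\label{eq:varsum}
\begin{aligned}
\sum_k\mu_k\|Z_k(\xi)\|^2=\sum_{j\le J}\theta_jv_j(z)
&\le\theta_1A+\sum_{2\le j\le J}(\theta_j-\theta_1)\Delta_j
=P_J+\theta_1a_J.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 2: Nets.}
Write $\ell=\ell_{\alpha_k}$. By independence of the layers and monotonicity of $\theta_j$,
\[
\|Z_k(\xi)-Z_k(\xi')\|\le\theta_k\bigl(2\sqrt{\ell(x-x')}+\sqrt{\ell(z-z')}\bigr).
\]
Let $\eta'\in(0,1]$. Take a maximal subset of $[-h,h]$ whose mutual $\sqrt\ell$-distances exceed $2\sqrt{\eta'\kappa(\alpha_k)}$. The translates by its points of the set in Lemma~\ref{lem:ball} are disjoint and lie in $[-2h,2h]$. So the subset has at most $32/(\eta'V_h(\alpha_k))$ points. The same argument, with $h=1$ in that lemma, gives a net of $I$ with at most $C/(\eta'V(\alpha_k))$ points. Consequently, for the $L^2$ distance of $Z_k$,
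\begin{equation}\label{eq:net}
\Xi\text{ has a net of radius }6\theta_k\sqrt{\eta'a_k}\text{ with at most }C(\eta')^{-2}e^{S_k}\text{ points.}
\end{equation}

Let $\mathcal N_k$ be this net for $\eta'=\eta$, let $\delta_k:=6\theta_k\sqrt{\eta a_k}$, and define, with $0/0=0$,
\[
\zeta_k:=\max_{\xi\in\mathcal N_k}\frac{Z_k(\xi)_+}{\|Z_k(\xi)\|},\qquad
R_k:=\sup_{\|Z_k(\xi)-Z_k(\xi')\|\le\delta_k}|Z_k(\xi)-Z_k(\xi')|.
\]
A union bound gives $\P(\zeta_k^2/2>r)\le e^{-r}\,\#\mathcal N_k$, and so $\E\zeta_k^2/2\le S_k+C_\eta$. For small $h$ and all $k$, this bound, \eqref{eq:Dudley} and \eqref{eq:net} yield
\[
\E[\delta_k\zeta_k+R_k]\le C\delta_k\sqrt{S_k},
\]
with $C$ independent of $\eta$.

\medskip\noindent\textbf{Step 3: Summation.}
Comparing $\xi$ with a nearest point of $\mathcal N_k$, we obtain
\[
Z_k(\xi)\le\zeta_k\bigl(\|Z_k(\xi)\|+\delta_k\bigr)+R_k
\le\tfrac12\|Z_k(\xi)\|^2+\tfrac12\zeta_k^2+\delta_k\zeta_k+R_k.
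\]
Multiply by $\mu_k$, sum over $k$, and use \eqref{eq:entropysum}--\eqref{eq:varsum}:
\[
\begin{aligned}
\E\max_\Xi\sum_{j\le J}D_j
&\le\frac{P_J+\theta_1a_J}2+\Bigl(1+\frac{C_\eta}{S_1}\Bigr)\frac{P_J}2+C\sqrt\eta\sum_{k\le J}\sqrt{a_kS_k}\\
&\le\Bigl(1+\frac{C_\eta}{S_1}+C_q\sqrt\eta\Bigr)P_J+\theta_1a_J.
\end{aligned}
\]
Since $\theta_1^2\le2S_1/\Delta_1$, the last term vanishes as $J\to\infty$. Restrict the maximum to a finite subset of $\Xi$, let $J\to\infty$, and then let the subset increase to a dense one. By \eqref{eq:PJ},
\[
\E\,\omega_I(G,h)\le\E\max_\Xi\bigl(G(x+z)-G(x)\bigr)\le q^{-1}\Bigl(1+\frac{C_\eta}{S_1}+C_q\sqrt\eta\Bigr)\widetilde\Omega(h).
\]
It remains to choose $q$ close to $1$, then $\eta$ small, and then $h$ small.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
For every $\eps\in(0,1/10)$ and all small $h$,
\[
\E\,\omega_I(G,h)\ge(1-6\eps)\widetilde\Omega(h)-C_\eps\sqrt A.
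\]
In particular, $\widetilde\Omega(h)$ is finite.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: Blocks and targets.}
Take $K$, $\beta_0$, $\beta_1$ and $Z$ from Lemma~\ref{lem:first}. Put $b_1:=2\kappa(\beta_1)$. Since $(1-\eps^2)b_1\le\rho_{\beta_1}\le A$ on $Z$, we have $b_1\le2A$. For $j\ge2$, define $b_j:=(1-\eps)^{j-1}b_1$, and define $\beta_j$ by $2\kappa(\beta_j)=b_j$. Set
\[
c:=1-5\eps,\qquad\Delta_1:=(cA-b_1)_+,\qquad\Delta_j:=b_{j-1}-b_j=\eps b_{j-1}\quad(j\ge2).
\]
Let $G_j$, $j\ge1$, now be independent with covariances $g_j:=u_{\beta_{j-1}}-u_{\beta_j}$, so that
\begin{equation}\label{eq:gj}
0\le g_j\le\kappa(\beta_{j-1})\,p_{\beta_{j-1}}.
\end{equation}
For $\xi=(x,z)$ write $y=x+z$, $D_j(\xi):=G_j(y)-G_j(x)$ and $v_j(z):=\|D_j(\xi)\|^2=2(g_j(0)-g_j(z))$. For $j\ge2$ we have $2g_j(0)=\Delta_j$, and $p_{\beta_{j-1}}\le\eps^2$ on $Z$. Also $v_1=\rho_{\beta_0}-\rho_{\beta_1}\ge(1-4\eps)A-b_1$ on $Z$. Therefore, for $z\in Z$,
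\begin{equation}\label{eq:vj}
v_j(z)\ge(1-\eps)\Delta_j\quad(j\ge2),\qquad
v_1(z)\ge\Delta_1+\eps A\quad\text{if }\Delta_1>0.
\end{equation}

Let $\theta$ be admissible for $(A,\widetilde S_h)$. Define $s_j\ge0$ and $\bar S_j$ by
\[
s_1^2:=\int_{b_1}^\infty\theta(a/c)^2\td a,\qquad
s_j^2:=\int_{b_j}^{b_{j-1}}\theta(a/c)^2\td a\quad(j\ge2),\qquad
\bar S_j:=S_h(\beta_{j-1}).
\]
Note that $s_1=0$ if $\Delta_1=0$, and that $\bar S_1\to\infty$ as $h\to0$, because $\beta_0\to\infty$. We claim that, for small $h$,
\begin{equation}\label{eq:budget}
\frac12\sum_{j\le k}s_j^2\le(1-4\eps)\bar S_k,\qquad k\ge1.
\end{equation}
The left side vanishes if $b_k\ge cA$, and is at most $c\widetilde S_h(b_k/c)$ otherwise. For $k\ge2$ this is at most $c\bar S_k$, since $b_k/c\ge b_{k-1}$. For $k=1$ it is at most $cS_h(\beta_1)\le c(\bar S_1+2\log K)$, by \eqref{eq:Slip}. This proves \eqref{eq:budget}.

Fix $J$, and keep only the blocks in
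\[
\mathcal J:=\{j\le J:s_j\ge4(j+1)/\eps\}.
\]
We have $\sum_j(j+1)\sqrt{\Delta_j}\le C_\eps\sqrt A$. Together with the Cauchy--Schwarz inequality on each block, this gives
\begin{equation}\label{eq:gain}
\sum_{j\in\mathcal J}s_j\sqrt{\Delta_j}\ge c\int_{b_J/c}^\infty\theta(a)\td a-C_\eps\sqrt A.
\end{equation}

\medskip\noindent\textbf{Step 2: First moment.}
Let $I'$ be the closed middle third of $I$, and let $\mu$ be the uniform probability measure on $I'\times Z$. For $j\in\mathcal J$ and $\xi\in I'\times Z$, put $\theta_j(z):=s_j/\sqrt{v_j(z)}$. Define
\[
E_1(\xi):=\bigl\{|D_1(\xi)-\theta_1v_1|\le2\sqrt{v_1}\bigr\}
\]
if $1\in\mathcal J$, and for $j\ge2$,
\[
E_j(\xi):=\bigl\{|G_j(y)-\tfrac12\theta_jv_j|\vee|G_j(x)+\tfrac12\theta_jv_j|\le(j+1)\sqrt{g_j(0)}\bigr\},
\]
where $\theta_j$ and $v_j$ are evaluated at $z$. Set
\[
W_j(\xi):=e^{\theta_jD_j(\xi)-s_j^2/2}\,\mathbf 1_{E_j(\xi)},\qquad
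W:=\int\prod_{j\in\mathcal J}W_j(\xi)\,\mu(\mathrm d\xi).
\]
Under the density $e^{\theta_jD_j(\xi)-s_j^2/2}$, the means of $G_j(y)$ and $-G_j(x)$ both become $\theta_jv_j/2$, and the covariances do not change. With $N$ a standard normal variable,
\begin{equation}\label{eq:first}
\E W\ge1-2\sum_{j\ge1}\P(|N|>j+1)\ge\frac12.
\end{equation}

\medskip\noindent\textbf{Step 3: Two-point estimates.}
Fix $\xi,\xi'\in I'\times Z$. For $j\in\mathcal J$, set
\[
\Gamma_j:=\E[W_j(\xi)W_j(\xi')],\qquad M_j:=e^{(1+3\eps)s_j^2/4},\qquad
r_j(w):=K\eps^{-1}s_j^2\,p_{\beta_{j-1}}(w).
\]
By \eqref{eq:gj}, \eqref{eq:vj} and $\kappa(\beta_0)\le K\kappa(\beta_1)\le KA$, we have $\theta_j(z)\theta_j(z')g_j\le r_j$. We claim that
\begin{align}
\Gamma_j&\le\min\bigl\{e^{r_j(x-x')+r_j(y-y')},\,M_j^2\bigr\},&&j\in\mathcal J,\label{eq:two1}\\
\Gamma_j&\le M_j\min\bigl\{e^{r_j(x-x')},\,e^{r_j(y-y')}\bigr\},&&j\in\mathcal J\setminus\{1\}.\label{eq:two2}
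\end{align}
For the first bound in \eqref{eq:two1}, drop both indicators. Since $g_j\ge0$,
\[
\operatorname{Cov}(D_j(\xi),D_j(\xi'))\le g_j(x-x')+g_j(y-y'),
\]
and the bound follows. Next, let $j\ge2$, and write $W_j(\xi)=U^+U^-\mathbf 1_{E_j(\xi)}$ with
\[
U^+:=e^{\theta_jG_j(y)-s_j^2/4},\qquad U^-:=e^{-\theta_jG_j(x)-s_j^2/4}.
\]
We have $\theta_j^2g_j(0)\le s_j^2/(2-2\eps)$ and $(j+1)s_j\le\eps s_j^2/4$. Hence
\[
U^\pm\le e^{(1+\eps)s_j^2/4}\ \text{ on }E_j(\xi),\qquad\E U^\pm\le e^{\eps s_j^2/2}.
\]
In particular $W_j(\xi)\le M_j^2$. For $j=1$ we also have $W_1(\xi)\le e^{s_1^2/2+2s_1}\le M_1^2$. As $\E W_j(\xi')\le1$, this proves the second bound in \eqref{eq:two1}. To prove \eqref{eq:two2}, bound only $U^-$ on $E_j(\xi)$ and then drop the indicators:
\[
\Gamma_j\le e^{(1+\eps)s_j^2/4}\,\E[U^+]\,\exp\bigl\{\theta_j(z)\theta_j(z')\bigl(g_j(y-y')-g_j(y-x')\bigr)\bigr\}\le M_je^{r_j(y-y')}.
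\]
Exchanging $U^+$ and $U^-$ gives the other half of \eqref{eq:two2}.

\medskip\noindent\textbf{Step 4: Second moment.}
Let $B_j:=\{w:r_j(w)>2^{-j}\}$. Let $n(w)$ be the largest $j\in\mathcal J$ with $w\in B_j$, and $n(w):=0$ if there is none. To the pair $(\xi,\xi')$ we attach
\[
k:=n(x-x')\vee n(y-y'),\qquad l:=\bigl(n(x-x')\wedge n(y-y')\bigr)\vee1.
\]
If $k=0$, then $\prod_j\Gamma_j\le e^2$. If $k\ge1$, use the second bound in \eqref{eq:two1} for $j\le l$, the bound \eqref{eq:two2} for $l<j\le k$, and the first bound in \eqref{eq:two1} for $j>k$. By \eqref{eq:budget},
\begin{equation}\label{eq:product}
\prod_{j\in\mathcal J}\Gamma_j\le e^2\prod_{j\in\mathcal J,\,j\le k}M_j\prod_{j\in\mathcal J,\,j\le l}M_j
\le e^2\exp\Bigl\{\frac{1-\eps}2(\bar S_k+\bar S_l)\Bigr\}.
\end{equation}

We now bound the $\mu\otimes\mu$-measure $Q_{k,l}$ of the pairs with given values $1\le l\le k$. For $j\in\mathcal J$ we have $j\le s_j\le(2\bar S_j)^{1/2}$, so
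\[
\mathbf 1_{B_j}\le2^jr_j\le C_\eps e^{\eps\bar S_j/4}\,p_{\beta_{j-1}}.
\]
Given $(z,z')$, each of $x-x'$ and $y-y'$ has a density bounded by $1/|I'|$, and the two differ by $z-z'$. Thus, for $l\ge2$, Lemma~\ref{lem:basic}(4) and $|Z|\ge h/K$ give
\[
Q_{k,l}\le\frac{2|B_k|}{|I'|}\,\sup_w\frac{|\{z\in Z:z+w\in B_l\}|}{|Z|}
\le C_\eps e^{\eps(\bar S_k+\bar S_l)/4}\,V(\beta_{k-1})V_h(\beta_{l-1}).
\]
The final bound also holds for $l=1$, because $Q_{k,1}\le2|B_k|/|I'|$ and $V_h(\beta_0)\ge1/K$. Since $V_h/V$ is nondecreasing and $l\le k$,
\[
V(\beta_{k-1})V_h(\beta_{l-1})\le V_h(\beta_{k-1})V(\beta_{l-1}).
\]
The left side is therefore at most the geometric mean of the two sides, which is $e^{-(\bar S_k+\bar S_l)/2}$. Combining this with \eqref{eq:product}, and using $\bar S_j\ge j^2/2$ for $j\in\mathcal J$, we get
\begin{equation}\label{eq:second}
\E W^2\le e^2+C_\eps\sum_{k\in\mathcal J}\ \sum_{l\in\mathcal J\cup\{1\}}e^{-\eps(\bar S_k+\bar S_l)/4}\le C_\eps.
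\end{equation}

\medskip\noindent\textbf{Step 5: Conclusion.}
By \eqref{eq:first} and \eqref{eq:second}, $\P(W>0)\ge1/C_\eps$. Let $Y^*$ be the maximum of $\sum_{j\in\mathcal J}D_j$ over $I'\times[-h,h]$. On $\{W>0\}$ there is a point $\xi$ at which all the events $E_j(\xi)$ occur. By \eqref{eq:vj}, we then have
\[
Y^*\ge\sqrt{1-\eps}\sum_{j\in\mathcal J}s_j\sqrt{\Delta_j}-C_\eps\sqrt A.
\]
The variances of $\sum_{j\in\mathcal J}D_j$ are at most $A$. By \eqref{eq:Borell}, the same bound therefore holds for $\E Y^*$, with a larger $C_\eps$. In law, $G$ is the sum of $\sum_{j\in\mathcal J}G_j$ and an independent centered process, so Jensen's inequality gives $\E\,\omega_I(G,h)\ge\E Y^*$ when $h\le|I|/3$. Insert \eqref{eq:gain}, let $J\to\infty$, and take the supremum over $\theta$. Since $c\sqrt{1-\eps}\ge1-6\eps$, the proposition follows.
\end{proof}

\subsection{Almost sure convergence}
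Put $M(h):=\E\,\omega_I(G,h)$. Propositions~\ref{prop:upper} and \ref{prop:lower}, together with \eqref{eq:Omegalarge} and Lemma~\ref{lem:equiv}, show that $0<\Omega(h)<\infty$ for small $h$ and that $M(h)\sim\Omega(h)$.

The function $M$ is positive, continuous and nondecreasing, and it tends to zero with $h$. Fix $q,\eps\in(0,1)$ and, for large $n$, choose $h_n\downarrow0$ with $M(h_n)=q^n$. For small $h$, \eqref{eq:Omegalarge} gives $M^2/A\ge\frac14\log(1/A)\ge1$, and hence $M^2/A\ge\frac14\log(1/M^2)$. By \eqref{eq:Borell},
\[
\P\bigl(|\omega_I(G,h_n)-M(h_n)|\ge\eps M(h_n)\bigr)\le2q^{\eps^2n/4}.
\]
By the Borel--Cantelli lemma and monotonicity in $h$, almost surely all limit points of $\omega_I(G,h)/M(h)$ lie in $[q(1-\eps),(1+\eps)/q]$. Letting $q\uparrow1$ and $\eps\downarrow0$ completes the proof of Theorem~\ref{thm:G}.\qed

\section{Proof for Theorem \ref{thm:LT}}\label{sec:LT}
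Let $\mathbf e$ be an exponential time of mean one, and take $X$, $\mathbf e$ and $G$ independent. We apply Eisenbaum's isomorphism theorem (\cite{Eisenbaum}, \cite[Theorem 8.1.1]{MRbook}) to $X$ killed at $\mathbf e$. It states that, for $s>0$ and every bounded measurable function $F$ of countably many coordinates,
\begin{equation}\label{eq:Eis}
\E F\bigl(L_{\mathbf e}+\tfrac12(G+s)^2\bigr)=\E\Bigl[\Bigl(1+\frac{G(0)}s\Bigr)F\bigl(\tfrac12(G+s)^2\bigr)\Bigr].
\end{equation}

Fix a compact interval $I$. For continuous $f\ge0$, define
\[
d_I(f):=\limsup_{h\downarrow0}\Bigl|\frac{\omega_I(f,h)}{\Omega(h)}-\bigl(2\max_If\bigr)^{1/2}\Bigr|.
\]
We may replace $\Omega$ by the continuous function $M\sim\Omega$ and then restrict $h$ to the rationals. So $d_I$ is a measurable function of countably many values of $f$. Since $|\omega_I(f+g,h)-\omega_I(f,h)|\le\omega_I(g,h)$, for continuous $f,g\ge0$ we have
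\begin{equation}\label{eq:perturb}
d_I(g)=d_I(f+g)=0\quad\Longrightarrow\quad d_I(f)\le2\bigl(2\max_Ig\bigr)^{1/2}.
\end{equation}

\subsection{Almost every time}
Let $g:=\frac12(G+s)^2$. Then
\[
g(x)-g(y)=\bigl(G(x)-G(y)\bigr)\Bigl(\frac{G(x)+G(y)}2+s\Bigr).
\]
Theorem~\ref{thm:G} on $I$ gives $\limsup\omega_I(g,h)/\Omega(h)\le\max_I|G+s|$. The same theorem holds almost surely on all subintervals with rational endpoints at once. Applying it to those close to a maximizer of $|G+s|$ gives the matching lower bound for the lower limit. Thus $d_I(g)=0$ almost surely; compare \cite{MRchi}.

By \eqref{eq:Eis}, also $d_I(L_{\mathbf e}+g)=0$ almost surely, and \eqref{eq:perturb} gives $d_I(L_{\mathbf e})\le2\max_I|G+s|$. The event $\{\max_I|G|\le s\}$ is independent of $L_{\mathbf e}$. It has positive probability, because the support of a centered Gaussian measure on $C(I)$ contains zero. Hence $d_I(L_{\mathbf e})\le4s$ almost surely. Letting $s\downarrow0$ and using Fubini's theorem, we obtain, for each compact interval $I$,
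\begin{equation}\label{eq:ae}
\text{almost surely,}\quad d_I(L_t)=0\quad\text{for Lebesgue almost every }t.
\end{equation}

\subsection{All times}
The process $t\mapsto d_I(L_t)$ is a measurable function of countably many continuous adapted processes. It is therefore optional for the usual augmentation of the filtration of $X$. Suppose that, with positive probability, it is not identically zero. By the optional section theorem \cite[IV.84]{DM}, there is a stopping time $\tau$ with $\P(\tau<\infty)>0$ such that $d_I(L_\tau)>0$ on $\{\tau<\infty\}$.

On this event, conditionally on the past at $\tau$, the field $L_{\tau+r}-L_\tau$ is the local time at time $r$ of a copy of $X$ started from $X_\tau$. Apply \eqref{eq:ae} to this copy, translated to the origin, and also to $X$ itself. Almost surely on $\{\tau<\infty\}$, for almost every $r>0$,
\[
d_I(L_{\tau+r}-L_\tau)=d_I(L_{\tau+r})=0.
\]
For such $r$, \eqref{eq:perturb} gives $d_I(L_\tau)\le2(2\max_I(L_{\tau+r}-L_\tau))^{1/2}$. By joint continuity the right side tends to zero with $r$, which is a contradiction.

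Thus, almost surely, $d_I(L_t)=0$ for all $t$ and all compact intervals $I$ with rational endpoints. Any bounded interval can be approximated from inside and from outside by such intervals. Unbounded intervals reduce to bounded ones, because $L_t$ has compact support. This proves Theorem~\ref{thm:LT}.\qed

\section{Proofs for Theorems \ref{thm:explicit} and \ref{thm:log}}\label{sec:explicit}

\subsection{Solving the variational problem}
\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The function $\rho$ is continuous and vanishes only at $0$. So, for $c>1$ and small $a$,
\[
\{|x|\le e^{-R^{-1}(a/c)}\}\subset\{|x|\le1:\rho(x)\le a\}\subset\{|x|\le e^{-R^{-1}(ca)}\}.
\]
With $H(a):=R^{-1}(a)+(R^{-1}(a)-T)_+$, this gives $H(ca)\le H_h(a)\le H(a/c)$. Also $A(h)\sim R(T)$. In the rest of this proof we write $A:=R(T)$. By \eqref{eq:scaling},
\begin{equation}\label{eq:monotone}
\Omega(h)\sim\Psi(A,H),\qquad\text{where }H=2R^{-1}-T\text{ on }(0,A).
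\end{equation}

\emph{Part (1).} The stated condition is equivalent to $R(cT)/R(T)\to0$ for every $c>1$. A constant $\theta$ shows that $\Psi(A,H)\ge\sqrt{2TA}$. If the condition holds, the Cauchy--Schwarz inequality on the intervals $(R(c^{i+1}T),R(c^iT))$ gives
\[
\Psi(A,H)\le\sum_{i\ge0}\sqrt{2(2c^{i+1}-1)\,T\,R(c^iT)}=\bigl(\sqrt{2c-1}+o(1)\bigr)\sqrt{2TA},
\]
and we let $c\downarrow1$. Conversely, suppose that $R(cT)\ge\delta A$ along a sequence $T\to\infty$, for some $c>1$ and $\delta\in(0,1)$. Take $\theta^2=2T/((1-\delta)A)$ on $(\delta A,A)$ and $\theta^2=4(c-1)T/(\delta A)$ on $(0,\delta A]$. This function is admissible, and
\[
\int\theta=\bigl(\sqrt{1-\delta}+\sqrt{2(c-1)\delta}\bigr)\sqrt{2TA}.
\]
We are free to decrease $\delta$, and for small $\delta$ the prefactor exceeds $1$.

\emph{Parts (2) and (3).} Let $\gamma\ge1$. By the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, we may replace $R$ by an equivalent smooth function with $sR'(s)/R(s)\to-\gamma$ and $s^2R''(s)/R(s)\to\gamma(\gamma+1)$. For large $T$, the function $H$ is then convex on $(0,A)$, with derivative $2/R'(s)$ at $a=R(s)$. Its tangent at that point passes through $(A,0)$ exactly when
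\[
(2s-T)\,|R'(s)|=2\bigl(A-R(s)\bigr).
\]
Put $s=kT$ and divide by $A$. As $T\to\infty$, the equation becomes $\gamma(2k-1)k^{-\gamma-1}=2(1-k^{-\gamma})$, which is \eqref{eq:k}. The left side of \eqref{eq:k} changes sign at $k_\gamma$, so there is a solution $s_*\sim k_\gamma T$. Set $a_*:=R(s_*)$ and
\[
\theta(a):=\sqrt{-2H'(a\wedge a_*)},\qquad0<a<A.
\]
Then $\frac12\int_a^A\theta^2$ equals $H(a)$ for $a\le a_*$ and follows the tangent for $a>a_*$. By convexity, $\theta$ is admissible.

To see that $\theta$ is optimal, write $1/\theta(a)=\nu((0,a])$, where $\nu$ is a positive measure on $(0,a_*]$. For any admissible $\vartheta$,
\[
\int_0^A\vartheta\le\int_0^A\Bigl(\frac\theta2+\frac{\vartheta^2}{2\theta}\Bigr)
=\frac12\int_0^A\theta+\int\Bigl(\frac12\int_a^A\vartheta^2\Bigr)\nu(\mathrm da)
\le\frac12\int_0^A\theta+\int H\td\nu,
\]
with equality throughout for $\vartheta=\theta$. Therefore
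\begin{equation}\label{eq:value}
\Psi(A,H)=\frac{2(A-R(s_*))}{\sqrt{|R'(s_*)|}}+2\int_{s_*}^\infty\sqrt{|R'(s)|}\td s.
\end{equation}
The first term is asymptotic to $2\gamma^{-1/2}k_\gamma^{(1-\gamma)/2}(k_\gamma^\gamma-1)\sqrt{TA}$. If $\gamma>1$, Karamata's theorem shows that the second is asymptotic to $4\gamma^{1/2}(\gamma-1)^{-1}k_\gamma^{(1-\gamma)/2}\sqrt{TA}$, and the two add up to $C_\gamma\sqrt{TA}$. If $\gamma=1$, the integral $\int_T^\infty\sqrt{R(s)/s}\td s$ is finite because $\Omega$ is. It is slowly varying and of larger order than $\sqrt{TA}$, by \cite[Proposition 1.5.9b]{BGT}. So \eqref{eq:value} gives part (3).

\emph{The example.} We have $\rho(x)=\frac2\pi\int_0^\infty(1-\cos\lambda x)(1+\psi(\lambda))^{-1}\td\lambda$, and bounded frequencies contribute $O(x^2)$. Under \eqref{eq:nearCauchy} we may thus replace $(1+\psi)^{-1}$ by $\lambda^{-1}(\log\lambda)^{-\beta}\mathbf 1_{\{\lambda\ge e\}}$, up to a factor $1+o(1)$. The range $\lambda\le1/|x|$ then contributes $O((\log(1/|x|))^{-\beta})$. So does the cosine term on $\lambda>1/|x|$, by the second mean value theorem. Hence
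\begin{equation}\label{eq:rhoexample}
\rho(x)\sim\frac2{\pi(\beta-1)}\bigl(\log(1/|x|)\bigr)^{1-\beta}.
\end{equation}
For $\beta>2$ this implies \eqref{eq:BH}, and \eqref{eq:example} follows from part (2) and Theorem~\ref{thm:LT}.
\end{proof}

\subsection{Gaussian comparison}
We use Chatterjee's form of the Sudakov--Fernique inequality \cite{Chatterjee}. If $(U_i)_{i\le n}$ and $(U_i')_{i\le n}$ are centered Gaussian vectors with $|\E(U_i-U_j)^2-\E(U_i'-U_j')^2|\le\delta$ for all $i,j$, then
\begin{equation}\label{eq:SF}
|\E\max_iU_i-\E\max_iU_i'|\le\sqrt{\delta\log n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:log}]
We may assume that $R$ is decreasing. Let $G$ be associated with \eqref{eq:nearCauchy} for $\beta=\gamma+1$, and set $Y^1:=Y/\sqrt{R(T)}$ and $Y^2:=G/\sqrt{\rho(h)}$. Fix $\eps\in(0,1/2)$. By \eqref{eq:rhoexample} and the uniform convergence theorem \cite[Theorem 1.5.2]{BGT}, for $i=1,2$,
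\begin{equation}\label{eq:samevar}
\|Y^i(x)-Y^i(y)\|^2=\Bigl(\frac{\log(1/|x-y|)}T\Bigr)^{-\gamma}+o(1),\qquad\text{uniformly for }|x-y|\le e^{-\eps T}.
\end{equation}

Cover $[0,1]$ by at most $Ce^{\eps T}$ subintervals $I$ of length $e^{-\eps T}$, so that any two points within distance $h$ lie in one of them. By \eqref{eq:Borell} and a union bound, for large $T$,
\[
0\le\E\,\omega_{[0,1]}(Y^i,h)-\max_I\E\,\omega_I(Y^i,h)\le C\sqrt{\eps T}.
\]
In each $I$, restrict both endpoints of the increments to a grid of mesh $e^{-T/\eps}$. This changes $\omega_I(Y^i,h)$ by at most $2\omega_{[0,1]}(Y^i,e^{-T/\eps})$. By \eqref{eq:Dudley} and Potter's bounds,
\[
\E\,\omega_{[0,1]}(Y,e^{-s})\le C\sum_{j\ge0}\sqrt{2^js\,R(2^js)}\le C\sqrt{sR(s)}
\]
for large $s$, and similarly for $G$. So the discretization changes the expectation by at most $C\eps^{(\gamma-1)/2}\sqrt T$.

At most $Ce^{2T/\eps}$ increments remain in $I$. The variance of the difference of two of them is a signed sum of six quantities covered by \eqref{eq:samevar}. By \eqref{eq:SF}, the expected discrete maxima for $Y^1$ and $Y^2$ differ by $o(\sqrt T)$, uniformly in $I$. Let $T\to\infty$ and then $\eps\to0$. Theorems~\ref{thm:G} and \ref{thm:explicit}, applied to $G$, now give
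\[
\E\,\omega_{[0,1]}(Y,h)\sim C_\gamma\sqrt{TR(T)}.
\]
By \eqref{eq:Borell}, a fixed relative deviation from this mean has probability exponentially small in $T$. The Borel--Cantelli lemma along integer $T$, and monotonicity in $h$, finish the proof.
\end{proof}

\appendix
\section{Estimates on the potential kernels}\label{app}
We use the functions $\kappa$, $p_\alpha$, $\rho_\alpha$, $\ell_\alpha$, $F_h$, $V$ and $V_h$ of Subsection~\ref{subsec:scales}, with $h\in(0,1]$. The exponent $\psi$ is a nonnegative mixture of $\lambda^2$ and the functions $1-\cos\lambda y$. Hence
\begin{equation}\label{eq:psi}
\psi(n\lambda)\le n^2\psi(\lambda)\quad(n\in\mathbb N),\qquad
\psi(\lambda+\lambda')+\psi(\lambda-\lambda')\le2\psi(\lambda)+2\psi(\lambda').
\end{equation}
The Fourier transform $\widehat F_h(\lambda)=(\sin(\lambda h/2)/(\lambda h/2))^2$ is even and nonnegative, and
\begin{equation}\label{eq:Fejer}
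\int_\R F_h(z)u_\alpha(z+w)\td z=\frac1{2\pi}\int_\R\frac{\widehat F_h(\lambda)\cos\lambda w}{\alpha+\psi(\lambda)}\td\lambda.
\end{equation}
We will bound $\ell_\alpha$ by combining \eqref{eq:ell} with
\begin{equation}\label{eq:low}
\frac1{2\pi}\int_\R\psi(\lambda)\frac{\alpha-1}{(1+\psi(\lambda))(\alpha+\psi(\lambda))}\td\lambda\le\alpha\kappa(\alpha).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $1\le\alpha\le\beta$.
\begin{enumerate}
\item The function $\kappa$ is continuous and strictly decreasing to zero. Moreover, $\kappa(\alpha)\le(\beta/\alpha)\kappa(\beta)$ and $\kappa(\alpha)\le2\sqrt{\beta/\alpha}\,\kappa(\beta)$.
\item We have $0\le p_\beta\le p_\alpha\le1$, and so $u_\beta\le u_\alpha$. Also $p_\alpha(z)|1-e^{i\lambda z}|^2\le8\psi(\lambda)/\alpha$ for all $z$ and $\lambda$.
\item The functions $V$ and $V_h$ are continuous and nonincreasing, and $V_h/V$ is nondecreasing. Moreover, $V(\beta)\ge(\alpha/\beta)V(\alpha)$ and $V_h(\beta)\ge(\alpha/\beta)V_h(\alpha)$.
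\item For all $w\in\R$, $\int_{-h}^hp_\alpha(z+w)\td z\le3hV_h(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only the last inequality is not immediate from \eqref{eq:u}. With $n:=\lceil\sqrt{\beta/\alpha}\,\rceil$, \eqref{eq:psi} gives
\[
\kappa(\beta)\ge\kappa(n^2\alpha)=\frac n{2\pi}\int_\R\frac{\mathrm d\lambda}{n^2\alpha+\psi(n\lambda)}\ge\frac{\kappa(\alpha)}n.
\]

(2) If $\tau_z$ is the hitting time of $z$, then $p_\alpha(z)=\E e^{-\alpha\tau_z}$; see \cite[Section II.5]{Bertoin}. This gives the monotonicity. By the strong Markov property, the probability density $f:=\alpha u_\alpha$ satisfies $p_\alpha(z)f(y)\le f(y)\wedge f(y+z)$. Integrate the inequality
\[
|1-e^{i\lambda z}|^2\le2|1-e^{i\lambda y}|^2+2|1-e^{i\lambda(y+z)}|^2
\]
against $p_\alpha(z)f(y)\td y$, and use $\int|1-e^{i\lambda y}|^2f(y)\td y=2\psi(\lambda)/(\alpha+\psi(\lambda))$.

(3) Continuity follows from \eqref{eq:u} and \eqref{eq:Fejer}, and the monotonicity of $V$ and $V_h$ follows from (2). By \eqref{eq:Fejer},
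\[
\frac{V_h(\alpha)}{V(\alpha)}=\frac1{2\pi}\int_\R\widehat F_h(\lambda)\frac{\alpha}{\alpha+\psi(\lambda)}\td\lambda,
\]
which is nondecreasing. So is $\alpha V(\alpha)=1/\kappa(\alpha)$, and therefore so is $\alpha V_h(\alpha)$.

(4) By \eqref{eq:Fejer}, $\int F_h(z)p_\alpha(z+w)\td z\le V_h(\alpha)$ for every $w$. It remains to note that $h^{-1}\mathbf 1_{[-h,h]}\le F_h(\cdot-h)+F_h+F_h(\cdot+h)$.
\end{proof}

\begin{lemma}\label{lem:ball}
For $\alpha\ge1$ and $\eta\in(0,1]$,
\[
\bigl|\{z\in[-h,h]:\ell_\alpha(z)\le\eta\kappa(\alpha)\}\bigr|\ge\frac{\eta h}8V_h(\alpha).
\]
\end{lemma}

\begin{proof}
Let $\beta:=4\alpha/\eta$, and let $\nu$ be the probability measure on $[-h,h]$ with density $F_hp_\beta/V_h(\beta)$. Its Fourier transform is
\[
\widehat\nu(\lambda)=\int_\R\frac{\widehat F_h(\lambda')}{\beta+\psi(\lambda-\lambda')}\td\lambda'\Big/\int_\R\frac{\widehat F_h(\lambda')}{\beta+\psi(\lambda')}\td\lambda'.
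\]
By convexity of $r\mapsto1/r$ and \eqref{eq:psi},
\[
\frac12\sum_\pm\frac1{\beta+\psi(\lambda\pm\lambda')}\ge\frac1{\beta+\psi(\lambda)+\psi(\lambda')}
\ge\frac\beta{\beta+\psi(\lambda)}\cdot\frac1{\beta+\psi(\lambda')}.
\]
Since $\widehat F_h$ is even and nonnegative, we get $\widehat\nu(\lambda)\ge\beta/(\beta+\psi(\lambda))$. Hence $\int|1-e^{i\lambda z}|^2\nu(\mathrm dz)\le2\psi(\lambda)/\beta$. By \eqref{eq:ell} and \eqref{eq:low},
\[
\int\ell_\alpha\td\nu\le\frac{2\alpha\kappa(\alpha)}\beta=\frac{\eta\kappa(\alpha)}2.
\]
By Markov's inequality, the set in the statement has $\nu$-measure at least $1/2$. The density of $\nu$ is at most $1/(hV_h(\beta))\le4/(\eta hV_h(\alpha))$, and the lemma follows.
\end{proof}

The last lemma supplies the first block in the proof of Proposition~\ref{prop:lower}.

\begin{lemma}\label{lem:first}
For every $\eps\in(0,1/10)$ there is $K=K(\eps)\ge1$ with the following property. For all small $h$, there are $1\le\beta_0\le\beta_1\le K\beta_0$ and a compact set $Z\subset[-h,h]$ such that $|Z|\ge h/K$, $V_h(\beta_1)\ge1/K$, and
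\[
p_{\beta_1}(z)\le\eps^2,\qquad\rho_{\beta_0}(z)\ge(1-4\eps)A(h)\qquad\text{for all }z\in Z.
\]
Moreover, $\beta_0\to\infty$ as $h\to0$.
\end{lemma}

\begin{proof}
Write $A=A(h)$. For fixed $\alpha$ we have $V_h(\alpha)\to1$ as $h\to0$. For fixed $h$ we have $V_h(\alpha)\le V(\alpha)/h\to0$ as $\alpha\to\infty$. So for small $h$ there is $\alpha_*>1$ with $V_h(\alpha_*)=\eps^2/4$, and $\alpha_*\to\infty$ as $h\to0$.

\medskip\noindent\textbf{Case 1: $2\kappa(\alpha_*)\ge(1-\eps)A$.}
Take $\beta_0=\beta_1:=\alpha_*$ and $Z:=\{z\in[-h,h]:p_{\alpha_*}(z)\le\eps^2\}$. By Lemma~\ref{lem:basic}(4), $|Z|\ge2h-3h/4$. On $Z$ we have $\rho_{\alpha_*}\ge(1-\eps)(1-\eps^2)A$.

\medskip\noindent\textbf{Case 2: $2\kappa(\alpha_*)<(1-\eps)A$.}
Choose $z_*\in[0,h]$ with $\rho(z_*)=A$. Then $\ell_{\alpha_*}(z_*)\ge A-2\kappa(\alpha_*)>\eps A$. Set
\[
\beta_1:=16\alpha_*/\eps^3,\qquad Z:=z_*+\{w\in[-h,0]:\ell_{\beta_1}(w)\le\eps^2\kappa(\beta_1)\}\subset[-h,h].
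\]
Lemma~\ref{lem:basic}(3) gives $V_h(\beta_1)\ge\eps^5/64$. Since $\ell_{\beta_1}$ is even, Lemma~\ref{lem:ball} gives $|Z|\ge\eps^2hV_h(\beta_1)/16$.

Let $z=z_*+w\in Z$. We have $\ell_{\alpha_*}(w)\le\ell_{\beta_1}(w)\le\eps^2A\le\eps A/4$, so $\ell_{\alpha_*}(z)\ge\eps A/4$ by subadditivity of $\sqrt{\ell_{\alpha_*}}$. On the other hand, Lemma~\ref{lem:basic}(2), \eqref{eq:ell} and \eqref{eq:low} give
\[
p_{\beta_1}(z)\,\ell_{\alpha_*}(z)\le\frac{8\alpha_*\kappa(\alpha_*)}{\beta_1}\le\frac{\eps^3A}4.
\]
Thus $p_{\beta_1}(z)\le\eps^2$. Subadditivity of $\sqrt{\ell_{\beta_1}}$ also gives $\ell_{\beta_1}(z)\ge\ell_{\beta_1}(z_*)-2\eps A$. Since $\ell_{\beta_1}(z_*)+2\kappa(\beta_1)\ge A$ and $2\kappa(\beta_1)\le A$,
\begin{equation}\label{eq:rhoZ}
\rho(z)=\ell_{\beta_1}(z)+2\kappa(\beta_1)\bigl(1-p_{\beta_1}(z)\bigr)\ge(1-2\eps-\eps^2)A\ge(1-3\eps)A.
\end{equation}

It remains to choose $\beta_0$. Let $s:=\eps^2/80$, $\lambda\ne0$ and $\Lambda:=|\lambda|h$. If $|1-e^{i\lambda z}|<s(1\wedge\Lambda)$, then $\lambda z$ is within $\frac\pi2s(1\wedge\Lambda)$ of a point of $2\pi\mathbb Z$. For $|z|\le h$, at most $2+\Lambda$ points of $2\pi\mathbb Z$ can occur. The set of such $z\in[-h,h]$ therefore has measure at most $3\pi sh\le\eps^2h/8$. Using Lemma~\ref{lem:basic}(2) and $F_h\le1/h$, we obtain
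\[
\frac{8\psi(\lambda)}{\alpha_*}\ge\int_\R F_h(z)p_{\alpha_*}(z)|1-e^{i\lambda z}|^2\td z
\ge s^2(1\wedge\Lambda)^2\Bigl(\frac{\eps^2}4-\frac{\eps^2}8\Bigr).
\]
So there is $K_1=K_1(\eps)\ge1$ such that $|1-e^{i\lambda z}|^2\le4(1\wedge\Lambda)^2\le K_1\psi(\lambda)/\alpha_*$ for all $|z|\le h$ and all $\lambda$. Take $\beta_0:=(\eps/K_1)^2\alpha_*$, which tends to infinity as $h\to0$. By \eqref{eq:ell}, \eqref{eq:low} and Lemma~\ref{lem:basic}(1), for $|z|\le h$,
\[
\ell_{\beta_0}(z)\le K_1\frac{\beta_0}{\alpha_*}\kappa(\beta_0)\le2K_1\sqrt{\frac{\beta_0}{\alpha_*}}\,\kappa(\alpha_*)\le\eps A.
\]
With \eqref{eq:rhoZ}, this gives $\rho_{\beta_0}=\rho-\ell_{\beta_0}\ge(1-4\eps)A$ on $Z$. The ratio $\beta_1/\beta_0$ depends only on $\eps$, so a large enough $K$ works in both cases.
\end{proof}

\end{document}
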